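\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\k{\mathbf{k}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\newcommand{\ft}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem-a}{Theorem A}

\begin{document}

\title[Curtis's complementation problem]
{Curtis's complementation problem\\ and Helson sets with amenable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $E$ which fails spectral synthesis gives rise to a non-zero radical Banach algebra $I(E)/J(E)$. A problem going back to P.\ C.\ Curtis asks whether this radical can be amenable, or even complemented in $A(G)/J(E)$. We show that both are possible, in every non-discrete locally compact abelian group.
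\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $A(G)$ be the Fourier algebra of a locally compact abelian group $G$, and let $E\subset G$ be compact. Among the closed ideals of $A(G)$ with zero set $E$, the largest is the ideal $I(E)$ of all functions vanishing on $E$. The smallest is $J(E)$, the closure of the set of functions vanishing near $E$. If the two coincide, $E$ is a \emph{set of synthesis}. Put
\[
Q(E):=A(G)/J(E),\qquad R(E):=I(E)/J(E).
\]
Then $R(E)$ is the radical of the Banach algebra $Q(E)$. The dual of $Q(E)$ is the space $PM(E)$ of pseudomeasures supported by $E$. The annihilator of $R(E)$ is the weak$^*$ closure $N(E)$ of the space $M(E)$ of measures on $E$.

By Malliavin's theorem \cite{malliavin}, every non-discrete $G$ contains a set with $R(E)\neq0$. One may ask whether the radical can then be split off from the rest of the algebra. Bachelis and Saeki \cite{bs} proved that it is never complemented by a closed subalgebra (see also Bade and Dales \cite{bd}). The existence of a Banach space complement is tied to amenability. Recall that a Banach algebra is \emph{amenable} if all its bounded derivations into dual Banach bimodules are inner. The algebra $A(G)$ and its quotients are amenable \cite{johnson}, and the general theory of ideals in such algebras, due to Johnson, Helemskii, Curtis and Loy (see \cite{johnson,cl}), gives the following.

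\begin{theorem-a}
These conditions are equivalent:
\begin{enumerate}
\item[(i)] $R(E)$ is amenable;
\item[(ii)] $R(E)$ has a bounded approximate identity;
\item[(iii)] $N(E)$ is a complemented subspace of $PM(E)$.
\end{enumerate}
In particular, they hold if $R(E)$ is a complemented subspace of $Q(E)$.
\end{theorem-a}

The problem considered here comes from the work of Curtis and Loy \cite{cl} and of Curtis \cite{curtis89,curtis95}:
\begin{quote}
\emph{Can these conditions hold for a set which fails synthesis? Can a non-zero $R(E)$ be complemented in $Q(E)$?}
\end{quote}

The familiar examples suggest a negative answer. For Euclidean spheres $R(E)$ is nilpotent \cite{varopoulos}, so it has no approximate identity unless it is zero. The ideal $I(E)$ itself has a bounded approximate identity only if $E$ belongs to the coset ring of $G$ taken with the discrete topology \cite{lrw}, and then synthesis holds.

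Part of the interest of the problem was that it offered a natural source of amenable radical algebras. Such algebras were eventually obtained by other means. Runde \cite{runde} found a non-commutative one, and Read \cite{read} gave an abstract construction of a commutative one. These results do not decide the question about $R(E)$, and to our knowledge it has remained open for every non-discrete group.

We answer both parts of it affirmatively. A compact set $E$ is a \emph{Helson set} if every continuous function on $E$ is the restriction of a function in $A(G)$; in this case $N(E)=M(E)$. A compact subset of the circle $\T$ is a \emph{set of multiplicity} if it supports a non-zero pseudofunction, that is, a distribution whose Fourier coefficients tend to zero. Every compact set of positive measure is an example.

\begin{theorem}\label{thm:main}
Every compact set of multiplicity in $\T$ contains a Helson set $E$ such that $R(E)\ne0$ and
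\begin{enumerate}
\item[(a)] $R(E)$ is a complemented subspace of $Q(E)$;
\item[(b)] $R(E)$ has an approximate identity of norm one, and so is amenable.
\end{enumerate}
\end{theorem}

The proof yields a precise form of condition (iii).

\begin{corollary}\label{cor:projection}
There is a Helson set $E\subset\T$ with $PM(E)\neq M(E)$, for which $M(E)$ is the range of a norm one projection in $PM(E)$ commuting with multiplication by $A(\T)$.
\end{corollary}

Other groups are treated in Section \ref{sec:groups}.

\subsection{}
The radicals in Theorem \ref{thm:main} can also be made to contain any prescribed separable commutative radical algebra.

\begin{theorem}\label{thm:embedding}
Let $B$ be a separable commutative radical Banach algebra. The set $E$ in Theorem \ref{thm:main} can be chosen so that there is an algebra homomorphism $\iota:B\to R(E)$ with
\[
\tfrac14\|b\|\le\|\iota(b)\|\le2\|b\|,\qquad b\in B.
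\]
\end{theorem}

For example, let $\omega_n>0$, $\omega_{m+n}\le\omega_m\omega_n$ and $\omega_n^{1/n}\to0$. Taking for $B$ the weighted convolution algebra $\ell^1(\omega)$ on the positive integers, we get a function $f\in I(E)$ such that the distance from $f^n$ to $J(E)$ lies between $\omega_n/4$ and $2\omega_n$ for every $n\ge1$.

\subsection{}
Helson sets which fail synthesis were discovered by K\"orner \cite{korner}. Kaufman \cite{kaufman} found them in every set of multiplicity, and Saeki \cite{saeki} in general groups. We use a device which runs from Piatetski-Shapiro \cite{ps} through \cite{kaufman} to Kahane \cite[pp.~213--216]{ks}: product measures depending on a parameter $s$ are averaged with signed weights which imitate evaluation at $s=0$. The closest form to ours is that of Lev and Olevskii \cite{lo}. They average the products $\prod_j(1+s\,w(t)\varphi(\nu^jt))$, and obtain a function of bounded $A(\T)$ norm which follows the sign of $w$ on the set where these products concentrate.

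Pointwise information of this kind controls norms modulo $I(E)$, whereas we need identities modulo $J(E)$. To get them we replace product measures by uniform measures on slices of the discrete cube, where the relevant averages are exactly constant. We also let many weights $w$ depend on one common parameter, and extrapolate this parameter to a point with quasinilpotent coordinates.

Section \ref{sec:prelim} collects three elementary lemmas. The main lemma is proved in Section \ref{sec:slices} and iterated in Section \ref{sec:construction}. The results stated above are deduced in Section \ref{sec:proofs}. Section \ref{sec:groups} deals with general groups, and Section \ref{sec:remarks} consists of remarks.

\section{Preliminaries. Lemmas.}\label{sec:prelim}

\subsection{Notation}
Write $A=A(\T)$, where $\T=\R/2\pi\Z$. For a compact set $K$, the norm of $Q(K)$ is denoted by $\|f\|_K$, and the supremum norm on $K$ by $|f|_K$. Thus $|f|_K\le\|f\|_K$. If $K'\subset K$, the natural map $Q(K)\to Q(K')$ is contractive, and we use the same letter for an element and its image. If compact sets $K_n$ decrease to $E$, then
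\begin{equation}\label{eq:limit}
\|f\|_E=\lim_{n\to\infty}\|f\|_{K_n},\qquad f\in A,
\end{equation}
because a function vanishing near $E$ vanishes near some $K_n$.

A \emph{step function} on $K$ is a locally constant function on $K$. It takes finitely many values, on disjoint compact sets. Hence a scalar step function extends to an element of $A$ which is locally constant near $K$, and any two such extensions agree near $K$. In this way we regard the scalar step functions as a subalgebra of $Q(K)$.

\subsection{Vector-valued pseudofunctions}
Let $\cB$ be a commutative Banach algebra with a unit of norm one. A $\cB$-valued \emph{pseudofunction} is a bounded linear map $S:A\to\cB$ whose coefficients $\ft S(n):=S(e^{-int})$ tend to zero in norm. Its norm is $\|S\|=\sup_n\|\ft S(n)\|$. It is \emph{supported by $K$} if it vanishes on $J(K)$.

Such an $S$ may be multiplied by $f\in Q(K)$, by the rule $(fS)(g)=S(fg)$. The product is again a pseudofunction supported by $K$, and
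\begin{equation}\label{eq:module}
\|fS\|\le\|f\|_K\,\|S\|.
\end{equation}
If $f\in A$ has support in a compact set $F$, then $fS$ is supported by $K\cap F$. We may also multiply $S$ by constants from $\cB$, and therefore by $\cB$-valued step functions on $K$.

\subsection{Extrapolation}
The first lemma is a version of Kahane's lemma \cite[p.~214]{ks} for several variables and vector values.

\begin{lemma}\label{lem:extrapolation}
Let $\Omega\subset\C^d$ be a bounded connected open set containing $0$, and let $W\subset\Omega$ be a non-empty open subset of $\R^d$. Let $\beta=(\beta_1,\dots,\beta_d)$ consist of quasinilpotent elements of $\cB$. For every $\delta>0$ there are a finite set $T\subset W\cap\Q^d$ and elements $\rho_\tau\in\cB$ $(\tau\in T)$ such that
\[
\Big\|\sum_{\tau\in T}\rho_\tau u(\tau)-u(\beta)\Big\|\le\delta\,\sup_{z\in\Omega}\|u(z)\|
\]
for all polynomials $u$ with coefficients in $\cB$.
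\end{lemma}

\begin{proof}
Denote by $f_\alpha$ the Taylor coefficients at $0$ of $f\in H^\infty(\Omega)$. Fix $\alpha$ and $\eta>0$. There is a finite set $T\subset W\cap\Q^d$ such that $|f_\alpha|\le\eta\|f\|_\infty$ whenever $f|_T=0$. Otherwise Montel's theorem would give a function with $f_\alpha\ne0$ vanishing on $W$, contrary to the uniqueness theorem.

Extend the functional $f\mapsto f_\alpha$ from the subspace $\{f|_T=0\}$ to $H^\infty(\Omega)$ with norm at most $\eta$. The extension differs from the original functional by a linear combination of the evaluations at the points of $T$. So there are scalars $c_{\alpha,\tau}$ with
\[
\Big|\sum_{\tau} c_{\alpha,\tau}f(\tau)-f_\alpha\Big|\le\eta\|f\|_\infty,\qquad f\in H^\infty(\Omega).
\]
Applying functionals from $\cB^*$, we get the same inequality for $\cB$-valued polynomials.

Let $\Omega$ contain the closed polydisc of radius $r$ about $0$. Then $\|u_\alpha\|\le r^{-|\alpha|}\sup_\Omega\|u\|$, while $\sum_\alpha r^{-|\alpha|}\|\beta^\alpha\|<\infty$ by quasinilpotence. Choose $n$ so that the part of this series with $|\alpha|>n$ is less than $\delta/2$. Then choose $\eta$ with $\eta\sum_{|\alpha|\le n}\|\beta^\alpha\|<\delta/2$. The elements $\rho_\tau=\sum_{|\alpha|\le n}c_{\alpha,\tau}\beta^\alpha$, indexed by the union of the corresponding sets $T$, are as required.
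\end{proof}

\subsection{Slices of the cube}
Let $w\in(-1,1)$ be rational. Call $N$ \emph{admissible} for $w$ if $N(1-w)/2$ is an even integer. For such $N$, let $\E$ denote the average over the slice
\[
\{y\in\{-1,1\}^N:\ y_1+\dots+y_N=Nw\}.
\]
Put $y_D=\prod_{j\in D}y_j$. The numbers $\E y_D$ are values of normalized Krawtchouk polynomials. We need only the following standard property of them, in which $0^0=1$.

\begin{lemma}\label{lem:slices}
As $N\to\infty$ through admissible values,
\[
\max_{D\subset\{1,\dots,N\}}\big|\,\E y_D-w^{\min(|D|,\,N-|D|)}\big|\to0 .
\]
\end{lemma}

\begin{proof}
The product of all the coordinates equals $1$ on the slice, so we may assume that $|D|\le N/2$. Any fixed number of coordinates converge in law to independent signs with mean $w$. This settles the case $|D|\le k$, for each fixed $k$.

If $|D|>k$, choose $k$ disjoint pairs of indices, each with exactly one member in $D$. On the set of those $y$ for which some pair has unequal entries, interchange the entries of the first such pair. This involution changes the sign of $y_D$. Hence $|\E y_D|$ is at most the probability that all $k$ pairs have equal entries, and this tends to $((1+w^2)/2)^k$. Since also $|w|^{|D|}\le|w|^k$, it remains to take $k$ large.
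\end{proof}

\subsection{Auxiliary functions}
The next lemma will be used to transfer the cube to the circle.

\begin{lemma}\label{lem:aux}
For every $\eps>0$ there are disjoint compact sets $U_1,U_{-1}\subset\T$ and functions $\varphi,\psi_1,\psi_{-1}\in A$ such that $\|\varphi\|_A\le1+\eps$ and, for $y=\pm1$,
\begin{enumerate}
\item[(i)] $\varphi=y$ in a neighborhood of $U_y$;
\item[(ii)] $\psi_y$ is even, non-negative, supported by $U_y$, and $\ft\psi_y(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite sets are sets of synthesis. So $e^{it}$ can be approximated in $A$ by a function $\varphi$ equal to $1$ near $0$ and to $-1$ near $\pi$. Take short arcs centered at these two points, and smooth even bumps on them.
\end{proof}

By (ii), the numbers $\ft\psi_y(k)$ are real and lie in $[-1,1]$. We can therefore write
\begin{equation}\label{eq:affine}
\ft\psi_y(k)=\alpha_k+\alpha'_k\,y,\qquad |\alpha_k|+|\alpha'_k|=\theta(k):=\max_{y=\pm1}|\ft\psi_y(k)|\le1,
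\end{equation}
and $\sum_k\theta(k)<\infty$.

\section{Signed averages of slices}\label{sec:slices}

A \emph{step polynomial} on $K$ is a polynomial $u(z,t)$ in $z\in\C^d$ whose coefficients are $\cB$-valued step functions of $t\in K$. It is \emph{rational} if these coefficients take rational scalar values. The main lemma allows us to replace the quasinilpotent point $\beta$ by a step function $\zeta$ with real coordinates, while giving prescribed polynomials in $\zeta$ norm at most $1+\eps$.

\begin{lemma}\label{lem:main}
Let $\Omega,W,\beta$ be as in Lemma \ref{lem:extrapolation}, and let $S$ be a $\cB$-valued pseudofunction supported by $K$. Let $\cU$ be a finitely generated multiplicative semigroup of step polynomials on $K$, containing $1$, such that
\begin{equation}\label{eq:hyp1}
\sup\{\|u(z,t)\|:\ u\in\cU,\ z\in\Omega,\ t\in K\}<\infty
\end{equation}
and
\begin{equation}\label{eq:hyp2}
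M:=\sup_{u\in\cU}\|u(\beta,\cdot)S\|<2 .
\end{equation}
Let $w_1,\dots,w_m\in\cU$ be rational, with $|w_i|<1$ on $W\times K$, and suppose that the coordinate functions $z_1,\dots,z_d$ are among them.

Then for every $\eps>0$ there are a compact set $K'\subset K$, a $\cB$-valued pseudofunction $S'$ supported by $K'$, and a step function $\zeta:K'\to W\cap\Q^d$ such that, with the notation $u^\zeta(t)=u(\zeta(t),t)$,
\begin{enumerate}
\item[(i)] $\|w_i^\zeta\|_{K'}\le1+\eps$ for $1\le i\le m$;
\item[(ii)] $\sup_{u\in\cU}\|u^\zeta S'\|<2$;
\item[(iii)] $\|\ft{S'}(0)-\ft S(0)\|<\eps$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section.

\subsection{The weights}
Fix a finite partition $\cP$ of $K$ into compact cells, on each of which the coefficients of all $u\in\cU$ are constant. Put $C=\sum_{P\in\cP}\|\1_PS\|$. For a $\cB$-valued function $h$ which is constant on the cells,
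\begin{equation}\label{eq:crude}
\|hS\|\le C\max_{t\in K}\|h(t)\| .
\end{equation}
Choose $\delta>0$ so that
\begin{equation}\label{eq:delta}
M+2C\delta+2\delta<2,\qquad (C+2)\delta<\eps .
\end{equation}
By Lemma \ref{lem:extrapolation} and \eqref{eq:hyp1}, there are a finite set $T\subset W\cap\Q^d$ and weights $\rho_\tau$ with
\begin{equation}\label{eq:rho}
\Big\|\sum_{\tau\in T}\rho_\tau u(\tau,t)-u(\beta,t)\Big\|\le\delta\qquad(u\in\cU,\ t\in K).
\end{equation}

\subsection{Moments}
Let $N$ be admissible for each of the finitely many numbers $w_i(\tau,t)$, where $\tau\in T$ and $t\in K$. Put $\Delta=\{1,\dots,m\}\times\{1,\dots,N\}$ and
\[
Y(\tau,t)=\Big\{y\in\{-1,1\}^\Delta:\ \frac1N\sum_{j=1}^Ny_{ij}=w_i(\tau,t)\quad(1\le i\le m)\Big\}.
\]
Denote the average over this set by $\E_{\tau,t}$. These objects depend on $t$ only through its cell $P$, so we may write $P$ in place of $t$. Since the coordinate functions are among the $w_i$, the sets $Y(\tau,P)$ with different $\tau$ are disjoint.

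For $u\in\cU$ and $D\subset\Delta$ define
\[
h_{u,D}(t)=\sum_{\tau\in T}\rho_\tau\,u(\tau,t)\,\E_{\tau,t}\,y_D .
\]
The set $Y(\tau,t)$ is a product of $m$ slices. By Lemma \ref{lem:slices},
\[
\E_{\tau,t}\,y_D=\prod_{i=1}^m w_i(\tau,t)^{n_i}+o(1)\qquad(N\to\infty)
\]
uniformly in $D,\tau,t$, with exponents $n_i\ge0$ which do not depend on $\tau$ or $t$. The step polynomial $v=u\prod_iw_i^{n_i}$ belongs to $\cU$. Hence, by \eqref{eq:hyp1} and \eqref{eq:rho}, we can fix $N$ so large that
\[
\|h_{u,D}(t)-v(\beta,t)\|\le2\delta
\]
for all $u,D,t$. Now \eqref{eq:hyp2} and \eqref{eq:crude} give
\begin{equation}\label{eq:moments}
\|h_{u,D}S\|\le M+2C\delta\qquad(u\in\cU,\ D\subset\Delta).
\end{equation}

\subsection{The new set and pseudofunction}
Take $U_{\pm1},\varphi,\psi_{\pm1}$ from Lemma \ref{lem:aux}. Let $\nu=(\nu_l)_{l\in\Delta}$ be a vector of integers, to be specified below. Define $K'$ as the union of the pairwise disjoint compact sets
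\[
K(P,\tau,y)=\{t\in P:\ \nu_lt\in U_{y_l}\text{ for all }l\in\Delta\},
\]
where $P\in\cP$, $\tau\in T$ and $y\in Y(\tau,P)$. Put $\zeta=\tau$ on $K(P,\tau,y)$.

The function
\[
X_i(t)=\frac1N\sum_{j=1}^N\varphi(\nu_{ij}t)
\]
has norm at most $1+\eps$ in $A$, and is identically equal to $w_i(\tau,P)$ in a neighborhood of $K(P,\tau,y)$. Thus it represents the step function $w_i^\zeta$ in $Q(K')$. This proves (i).

Set
\[
S'=\sum_{P\in\cP}\sum_{\tau\in T}\rho_\tau\,\E_{\tau,P}\Big[\prod_{l\in\Delta}\psi_{y_l}(\nu_lt)\Big]\,\1_PS .
\]
This is a finite sum of pseudofunctions, and the one with indices $P,\tau,y$ is supported by $K(P,\tau,y)$. So $S'$ is supported by $K'$. Multiplication by $u^\zeta$ multiplies that term by the constant $u(\tau,P)$. Expanding the functions $\psi_{y_l}$ in Fourier series, we obtain
\begin{equation}\label{eq:expansion}
u^\zeta S'=\sum_{\k\in\Z^\Delta}e^{i(\k\cdot\nu)t}\,c_{u,\k}S,
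\end{equation}
where
\[
c_{u,\k}(t)=\sum_{\tau\in T}\rho_\tau\,u(\tau,t)\,\E_{\tau,t}\prod_{l\in\Delta}\ft\psi_{y_l}(k_l).
\]
Note that the functions $c_{u,\k}$ do not depend on $\nu$.

\subsection{Separation of frequencies}
Put $\theta(\k)=\prod_l\theta(k_l)$. Then $\theta(\k)\le1$ and $\sum_\k\theta(\k)<\infty$. By \eqref{eq:affine}, $c_{u,\k}$ is a linear combination of the functions $h_{u,D}$, with coefficients whose moduli add up to $\theta(\k)$. So \eqref{eq:moments} implies
\begin{equation}\label{eq:blocks}
\|c_{u,\k}S\|\le(M+2C\delta)\,\theta(\k).
\end{equation}
Choose a finite set $\Lambda\subset\Z^\Delta$, containing $0$, with $2\sum_{\k\notin\Lambda}\theta(\k)<\delta$.

The functions $c_{u,\k}$ are uniformly bounded and constant on the cells, and each $\1_PS$ is a pseudofunction. Hence there is $n_0$ such that
\[
\|\ft{c_{u,\k}S}(n)\|<\delta/|\Lambda|\qquad(|n|>n_0,\ u\in\cU,\ \k\in\Lambda).
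\]
Now take the $\nu_l$ so rapidly increasing that the integers $\k\cdot\nu$, $\k\in\Lambda$, are more than $2n_0$ apart.

Consider the $n$-th Fourier coefficient of \eqref{eq:expansion}. At most one $\k\in\Lambda$ satisfies $|n-\k\cdot\nu|\le n_0$, and its contribution is bounded by \eqref{eq:blocks}. The other elements of $\Lambda$ contribute at most $\delta$ in total, and so do those outside $\Lambda$. Therefore
\[
\|u^\zeta S'\|\le M+2C\delta+2\delta\qquad(u\in\cU),
\]
and (ii) follows from \eqref{eq:delta}.

For $u=1$ and $n=0$, the exceptional index is $\k=0$. The function $c_{1,0}$ is the constant $\sum_\tau\rho_\tau$, which is within $\delta$ of $1$ by \eqref{eq:rho}. Since $\|\ft S(0)\|\le C$, we get
\[
\|\ft{S'}(0)-\ft S(0)\|\le(C+2)\delta<\eps .
\]
This is (iii), and Lemma \ref{lem:main} is proved. \qed

\section{Construction of the set}\label{sec:construction}

\subsection{Initial data}
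One construction serves for Theorems \ref{thm:main} and \ref{thm:embedding}. If the given set of multiplicity contains an arc, replace it by a Cantor subset of positive measure. In either case we have a totally disconnected compact set $K_0$ supporting a non-zero scalar pseudofunction $S_0$. After multiplication by an exponential and a constant,
\[
\ft{S_0}(0)=\|S_0\|=1 .
\]

We may assume that $B\neq0$. For Theorem \ref{thm:main} alone, take $B=\C$ with the zero product. We may also assume that $B$ has an isometric involution. Indeed, let $\overline B$ be $B$ with the conjugate scalar multiplication. Then $B$ embeds isometrically in the radical algebra $B\oplus\overline B$, taken with the maximum norm and the involution $(b,c)^*=(c,b)$. Let $\cB$ be the unitization of $B$, and regard $S_0$ as $\cB$-valued.

Choose a sequence $b=(b_1,b_2,\dots)$ dense in the self-adjoint part of the unit ball of $B$. Let $\Pi$ be the countable set of polynomials $p(x_1,x_2,\dots)$, with rational coefficients and no constant term, such that $\|p(b)\|\le1$. Write $\Pi$ as an increasing union of finite sets $\Pi_n$, where $\Pi_n$ involves only $x_1,\dots,x_n$ and contains each of these variables.

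Put $\eps_n=2^{-n}$, and let $\Sigma$ be the set of continuous functions $K_0\to\{-1,1\}$.

\subsection{The inductive conditions}
We construct compact sets $K_0\supset K_1\supset\cdots$, pseudofunctions $S_n$ supported by $K_n$, and, for $n\ge1$, rational-valued step functions $g_n,\xi_{n,1},\dots,\xi_{n,n}$ on $K_n$. Write $\xi_n=(\xi_{n,1},\dots,\xi_{n,n})$.

Stage $n$ begins with the choice of a finite partition $\cP_n$ of $K_0$ into compact cells of diameter less than $\eps_n$. We require that it refine the earlier partitions, and that $g_1,\dots,g_{n-1}$ be constant on $P\cap K_{n-1}$ for each cell $P$. Let $\pi_n:K_0\to K_0$ send each cell to one of its points. Once $g_n$ is known, define step functions $\sigma_na$ on $K_n$, for $a\in C(K_0)$, by
\begin{equation}\label{eq:sigma}
\sigma_0a=0,\qquad \sigma_na=(1-g_n)\,\sigma_{n-1}a+g_n\cdot(a\circ\pi_n).
\end{equation}
Successive corrections of this kind are familiar from the theory of linear liftings (compare \cite{ando}).

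The following conditions will hold.
\begin{enumerate}
\item[(I)] $1-\eps_n<g_n<1$ and $|\xi_{n,i}|<\eps_n$ on $K_n$.
\item[(II)] Each of the functions
\begin{gather*}
g_n\cdot(a\circ\pi_n),\qquad \sigma_na,\qquad (1-\eps_n)(1-g_n),\\
p(\xi_n),\qquad (\xi_{n,i}-\xi_{n-1,i})/\eps_{n-1},
\end{gather*}
where $a\in\Sigma$, $p\in\Pi_n$ and $i<n$, has norm at most $1+\eps_n$ in $Q(K_n)$.
\item[(III)] Let $\cV_n$ be the semigroup generated by $1$, the functions $\sigma_na$ $(a\in\Sigma)$, and the functions $(b_i-\xi_{n,i})/\eps_n$ $(i\le n)$. Then
\[
\sup_{v\in\cV_n}\|vS_n\|<2 .
\]
\item[(IV)] $\|\ft{S_n}(0)-1\|<1/2$.
\end{enumerate}
For $n=0$ only (III) and (IV) are required, and they are clear.

\subsection{The inductive step}
Suppose that stage $n-1$ is complete. We apply Lemma \ref{lem:main} to $K_{n-1}$ and $S_{n-1}$, with
\[
z=(s,x_1,\dots,x_n),\qquad\beta=(0,b_1,\dots,b_n).
\]
For $w_1,\dots,w_m$ we take the rational step polynomials
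\begin{equation}\label{eq:list}
\begin{gathered}
s\,a(\pi_nt),\qquad(1-s)\,\sigma_{n-1}a(t)+s\,a(\pi_nt),\qquad(1-\eps_n)(1-s),\\
p(x),\qquad(x_i-\xi_{n-1,i}(t))/\eps_{n-1},
\end{gathered}
\end{equation}
where $a\in\Sigma$, $p\in\Pi_n$ and $i<n$. The list is finite, since only finitely many values of $a$ are involved. It contains all the coordinate functions. Let $\cU$ be generated by $1$, the polynomials \eqref{eq:list}, and
\begin{equation}\label{eq:extra}
(b_i-x_i)/\eps_n\qquad(i\le n).
\end{equation}

By (I) and \eqref{eq:sigma}, $|\sigma_{n-1}a|<1$ for $a\in\Sigma$. Hence all the polynomials \eqref{eq:list} have modulus less than $1$ on the segment
\[
0\le s\le1-\eps_n/2,\qquad x=0 .
\]
Let $\Omega\subset\C^{n+1}$ be a bounded convex open neighborhood of this segment, on which the same is true and on which $|x_i|<\eps_n/2$. Put
\[
W=\{(s,x)\in\Omega\cap\R^{n+1}:\ s>1-\eps_n\}.
\]

Since $b_i$ is quasinilpotent, $\|b_i^j\|\le C_n(\eps_n/2)^j$ for all $j\ge0$ and $i\le n$, with some constant $C_n$. By the binomial formula, all powers of \eqref{eq:extra} are bounded by $C_n$ on $\Omega$. As the generators commute, \eqref{eq:hyp1} follows.

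At $z=\beta$ the polynomials \eqref{eq:extra} vanish, and those in \eqref{eq:list} become
\[
0,\qquad\sigma_{n-1}a,\qquad1-\eps_n,\qquad p(b),\qquad(b_i-\xi_{n-1,i})/\eps_{n-1}.
\]
So every $u(\beta,\cdot)$, $u\in\cU$, is an element of $\cV_{n-1}$ multiplied by a constant from the unit ball of $\cB$. Thus \eqref{eq:hyp2} follows from (III) at stage $n-1$.

Use Lemma \ref{lem:main} with $\eps\le\eps_n$ so small that its conclusion (iii) preserves (IV). Put
\[
K_n=K',\qquad S_n=S',\qquad(g_n,\xi_n)=\zeta .
\]
Condition (I) holds because $\zeta$ takes values in $W$. Conditions (II) and (III) follow from conclusions (i) and (ii) of the lemma. The induction is complete.

By (IV), no $K_n$ is empty. We define
\[
E=\bigcap_{n}K_n .
\]
Being a non-empty closed subset of a totally disconnected compact metric space, $E$ is the image of a continuous retraction $r:K_0\to E$.

\section{The structure of the radical}\label{sec:proofs}

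\subsection{A linear lifting}
The function $\sigma_na$ depends linearly on finitely many values of $a$, and every choice of signs at these points is realized in $\Sigma$. Using (II), convexity, and the decomposition into real and imaginary parts, we get
\begin{equation}\label{eq:sigmabound}
\|\sigma_na\|_{K_n}\le2(1+\eps_n)\,|a|_{K_0},\qquad a\in C(K_0).
\end{equation}
In the same way,
\begin{equation}\label{eq:gbound}
\|g_nh\|_{K_n}\le2(1+\eps_n)\,|h|_{K_n}
\end{equation}
whenever $h$ is constant on each of the sets $P\cap K_n$, $P\in\cP_n$.

Let $a$ be a step function on $K_0$. For large $n$ we have $a\circ\pi_n=a$. Then \eqref{eq:sigma} gives $a-\sigma_na=(1-g_n)(a-\sigma_{n-1}a)$, whence
\begin{equation}\label{eq:uniform}
|a-\sigma_na|_{K_n}\le2\eps_n|a|_{K_0}.
\end{equation}
It also gives $\sigma_{n+1}a-\sigma_na=g_{n+1}(a-\sigma_na)$. By the choice of $\cP_{n+1}$, the estimate \eqref{eq:gbound} applies to this product, and so
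\[
\|\sigma_{n+1}a-\sigma_na\|_E\le6\eps_n|a|_{K_0}.
\]
Thus $\sigma_na$ converges in $Q(E)$. Step functions are dense in $C(K_0)$, so by \eqref{eq:sigmabound} the operators $\sigma_n$ converge strongly to an operator $\sigma:C(K_0)\to Q(E)$ of norm at most $2$. By \eqref{eq:uniform}, $(\sigma a)|_E=a|_E$.

Put $Lh=\sigma(h\circ r)$. Then
\begin{equation}\label{eq:lifting}
L:C(E)\to Q(E),\qquad\|L\|\le2,\qquad(Lh)|_E=h .
\end{equation}
It follows that $E$ is a Helson set, and that $f\mapsto f-L(f|_E)$ is a bounded projection of $Q(E)$ onto $R(E)$. This is property (a).

\subsection{An approximate identity}
Consider on $Q(E)$ the seminorm
\[
q(f)=\limsup_{n\to\infty}\|g_nf\|_E .
\]
By (II) with $a=1$ we have $\|g_n\|_E\le1+\eps_n$, so $q(f)\le\|f\|_E$.

\begin{lemma}\label{lem:q}
$q(f)\le2|f|_E$ for every $f\in Q(E)$.
\end{lemma}

\begin{proof}
If $h$ is a step function on $E$, then $h\circ r$ is constant on the cells of $\cP_n$ for large $n$. So \eqref{eq:gbound} gives $q(h)\le2|h|_E$. The characters span a dense subspace of $Q(E)$. It is therefore enough to approximate a character $\chi$ by step functions, in $q$ and in $|\cdot|_E$ simultaneously.

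Let $\eta>0$. Since a point is a set of synthesis, there is a function $\Phi(\lambda)=\sum_{k\in\Z}\Phi_k\lambda^k$ on the unit circle, with $\sum|\Phi_k|<\eta$, which equals $\lambda-1$ on an open arc about $1$. Choose a unimodular step function $h$ on $E$ such that $\chi\bar h$ takes its values in this arc. Near the part of $E$ where $h=c$ we have $\chi-c=c\,\Phi(\bar c\chi)$. Hence
\[
\chi-h=\sum_{k\in\Z}\Phi_k\,\chi^kh^{1-k}\qquad\text{in }Q(E).
\]
The series converges absolutely, because the powers of $h$ form a bounded subset of a finite-dimensional space. Multiplication by a character preserves $q$, so $q(\chi^kh^{1-k})\le2$. We conclude that $q(\chi-h)\le2\eta$ and $|\chi-h|_E\le\eta$.
\end{proof}

Define
\[
e_n=(1-g_n)-L\big((1-g_n)|_E\big)\in R(E).
\]
By (I) and \eqref{eq:lifting}, $\|e_n-(1-g_n)\|_E\le2\eps_n$. Hence $\limsup\|e_n\|_E\le1$ by (II). If $f\in R(E)$, then $|f|_E=0$, and Lemma \ref{lem:q} yields
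\[
\|e_nf-f\|_E\le\|g_nf\|_E+2\eps_n\|f\|_E\to0 .
\]
We show next that $R(E)\ne0$. It then follows that $\|e_n\|_E\to1$, and normalization gives property (b), amenability being a consequence of Theorem A.

\subsection{The embedding}
By (II),
\begin{equation}\label{eq:cauchy}
\|\xi_{n,i}\|_{K_n}\le2,\qquad\|\xi_{m,i}-\xi_{n,i}\|_{K_m}\le4\eps_n\qquad(m\ge n\ge i).
\end{equation}
So $\xi_{n,i}$ converges in $Q(E)$ to an element $f_i$, which lies in $R(E)$ by (I). Write $f=(f_1,f_2,\dots)$. We claim that
\begin{equation}\label{eq:twosided}
\tfrac14\|p(b)\|\le\|p(f)\|_E\le2\|p(b)\|
\end{equation}
for every complex polynomial $p$ without constant term.

For $p\in\Pi$, condition (II) gives $\|p(f)\|_E\le1$. By scaling and by continuity in the coefficients, $\|p(f)\|_E\le\|p(b)\|$ whenever $p$ has real coefficients. In general write $p=p'+ip''$ with $p',p''$ real. The elements $p'(b)$ and $p''(b)$ are self-adjoint, so their norms do not exceed $\|p(b)\|$. This proves the upper estimate.

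For the lower estimate, let $p$ depend on $x_1,\dots,x_k$, and let $m\ge n\ge k$. There are fixed polynomials $p_i$ such that
\[
p(b)-p(\xi_m)=\sum_{i=1}^kp_i(b,\xi_m)\,(b_i-\xi_{m,i}).
\]
Condition (III) gives $\|S_m\|<2$ and $\|(b_i-\xi_{m,i})S_m\|<2\eps_m$. Together with \eqref{eq:module} and \eqref{eq:cauchy}, this shows that
\[
\|p(b)S_m\|\le2\|p(\xi_m)\|_{K_m}+C_p\eps_m\le2\|p(\xi_n)\|_{K_m}+C_p'\eps_n ,
\]
with constants depending only on $p$. On the other hand, by (IV),
\[
\|p(b)S_m\|\ge\|p(b)\ft{S_m}(0)\|\ge\tfrac12\|p(b)\| .
\]
Let $m\to\infty$, using \eqref{eq:limit}, and then let $n\to\infty$. We arrive at $\frac12\|p(b)\|\le2\|p(f)\|_E$, and \eqref{eq:twosided} is established.

The elements $p(b)$ form a dense subalgebra of $B$. By \eqref{eq:twosided}, the map $p(b)\mapsto p(f)$ is well defined and extends to a homomorphism $\iota:B\to R(E)$ with the required bounds. In particular $R(E)\ne0$. Theorems \ref{thm:main} and \ref{thm:embedding} are proved. \qed

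\subsection{Proof of Corollary \ref{cor:projection}}
Since $R(E)\neq0$, we have $PM(E)\ne M(E)$. Fix a free ultrafilter on the positive integers. For $S\in PM(E)$, let $\Theta S$ be the weak$^*$ limit of $g_nS$ along it. The operator $\Theta$ has norm at most one and commutes with multiplication by $A$. By Lemma \ref{lem:q},
\[
|(\Theta S)(f)|\le2\|S\|\,|f|_E,\qquad f\in A,
\]
so $\Theta S$ is a measure on $E$. Finally, $g_n\to1$ uniformly on $E$, and hence $\Theta$ fixes every measure on $E$. \qed

\section{General groups}\label{sec:groups}

\begin{theorem}\label{thm:groups}
Let $G$ be a non-discrete locally compact abelian group, and let $B\ne0$ be a separable commutative radical Banach algebra. There is a compact Helson set $E\subset G$ such that $R(E)$ is complemented in $Q(E)$, is amenable, and has a closed subalgebra isomorphic to $B$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is compact and metrizable. Properties specific to the circle were used only in the choice of $K_0$ and $S_0$, in Lemma \ref{lem:aux}, and in the choice of the frequencies $\nu_l$.

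To obtain $K_0$, take a countable base of balls whose boundaries have Haar measure zero. Remove from $G$ an open set of less than full measure which contains all these boundaries. What remains is compact, totally disconnected and of positive measure. Let $S_0$ be its normalized indicator function.

Next we find a group $H$, equal to $\T$ or to a cyclic group $\Z_p$ of prime order, and continuous homomorphisms $\gamma_j:G\to H$ with the following property: for each non-trivial character $k$ of $H$, the characters $k\circ\gamma_j$ tend to infinity in $\ft G$. If $\ft G$ has an element $\gamma$ of infinite order, take $H=\T$ and $\gamma_j=j\gamma$. If $\ft G$ is a torsion group of unbounded exponent, take $H=\T$ and characters whose orders tend to infinity. Otherwise $\ft G$ has infinitely many elements of some prime order $p$, and we take these, with $H=\Z_p$.

In Section \ref{sec:slices}, take $U_{\pm1},\varphi,\psi_{\pm1}$ on $H$, and replace the maps $t\mapsto\nu_lt$ by homomorphisms $\gamma_{j(l)}$. The index $\k$ now runs over $\ft H^\Delta$, and the interval $[-n_0,n_0]$ becomes a finite set $F\subset\ft G$. Choosing the $j(l)$ one after another, we can ensure that
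\[
\sum_{l\in\Delta}k_l\circ\gamma_{j(l)}\notin F-F\qquad\text{for all non-zero }\k\in\Lambda-\Lambda .
\]
This is the separation needed there.

If $H=\Z_p$, replace Lemma \ref{lem:aux} by the choice $U_1=\{0\}$, $U_{-1}=H\setminus\{0\}$, $\varphi=2\cdot\1_{\{0\}}-1$, with $\psi_y$ the normalized indicator function of $U_y$. Then \eqref{eq:affine} holds and $\|\varphi\|_{A(H)}\le3$. So the bound in Lemma \ref{lem:main}(i) and in (II) becomes $3$. Condition (II) is not used in the inductive step, and in Section \ref{sec:proofs} only the constants change. This proves the theorem for compact metrizable $G$.

The case $G=\R$ follows from that of $\T$. Place $E$ in a short arc, and use the fact that $A(\R)$ and $A(\T)$ coincide locally \cite[\S2.7]{rudin}.

In general, by the structure theorem, $G$ has a closed subgroup $G_0$ which is either isomorphic to $\R$, or infinite and compact. In the second case we may take $G_0$ metrizable, since every infinite abelian group has a countably infinite quotient. Restriction identifies $A(G)/I(G_0)$ with $A(G_0)$, and closed subgroups are sets of synthesis \cite[\S\S2.7, 7.5]{rudin}. For compact $E\subset G_0$ it follows that $I(G_0)\subset J(E)$, and that the algebras $Q(E)$ and $R(E)$ are the same whether they are formed in $G$ or in $G_0$. So the set constructed in $G_0$ works for $G$.
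\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{}
Theorem \ref{thm:main} gives a Banach space decomposition $Q(E)\cong C(E)\oplus R(E)$. By \cite{bs}, the lifting $L$ cannot be made multiplicative. Thus
\[
0\to R(E)\to Q(E)\to C(E)\to0
\]
is an exact sequence of commutative amenable algebras which splits as a sequence of Banach spaces, but not of Banach algebras.

\subsection{}
The projection in Corollary \ref{cor:projection} cannot be weak$^*$ continuous. If it were, it would be the adjoint of multiplication by an idempotent of $Q(E)$ equal to $1$ on $E$, and the only such idempotent is $1$. The adjoint of $f\mapsto L(f|_E)$ is a weak$^*$ continuous projection onto $M(E)$. So one can have either weak$^*$ continuity or commutation with multiplication, but not both.

\subsection{}
The set $E$ lies inside a given set of multiplicity, but the construction does not produce a pseudofunction supported by $E$. We do not know whether a Helson set of multiplicity can have an amenable radical.

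\end{document}
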